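# Complexities of Knotted and Semilinear Substructural Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatos, Greati, Ramanayake and St. John bounded the complexity of deducibility in extensions of the Full Lambek calculus by acyclic $\mathcal P_3^\flat$ axioms. Their bound is $\mathbf F_{\omega^\omega}$ for weakly commutative knotted logics and $\mathbf F_{\omega^{\omega^{\omega^\omega}}}$ for integral logics. We lower these bounds to $\mathbf F_\omega$ and $\mathbf F_{\omega^\omega}$, which are optimal for the two families, and obtain corresponding bounds on the size of countermodels. For the commutative knotted logics that are also semilinear, we lower the bound to coNEXPTIME. We prove a matching lower bound for the semilinear commutative logic of each knotted axiom. In particular, provability and deducibility in the monoidal t-norm logic $\mathbf{MTL}$ are coNEXPTIME-complete. The best previous upper bound for $\mathbf{MTL}$ was Ackermannian, and no non-trivial lower bound was known.

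## Introduction

Gentzen's calculus for intuitionistic logic allows assumptions to be permuted, reused and ignored. Deleting the rules responsible for this (exchange, contraction and weakening) leaves the Full Lambek calculus $\mathbf{FL}$, whose axiomatic extensions are the *substructural logics*. Many of them are decidable because some remnant of these rules well-quasi-orders the sequents. The resulting algorithms are not primitive recursive, and Urquhart [Urq99] showed that for $\mathbf{FL_{ec}}$, the logic with exchange and contraction, no algorithm is.

Important logics need calculi that operate on *hypersequents*, that is, finite disjunctions of sequents. The best-known example is $\mathbf{MTL}$ [EG01], the logic of left-continuous t-norms, whose complexity is a long-standing question [Han17]. We show that hypersequents do not raise the worst-case complexity of the families considered here, and we determine the complexity of $\mathbf{MTL}$.

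### The logics under consideration and earlier bounds

We call a logic *analytic* if it extends $\mathbf{FL}$ by finitely many acyclic $\mathcal P_3^\flat$ axioms. These logics have cut-free hypersequent calculi [CGT08, CGT17].

Balasubramanian, Lang and Ramanayake [BLR21] placed provability in the analytic extensions of $\mathbf{FL_{ec}}$ and $\mathbf{FL_{ew}}$ in the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. Galatos, Greati, Ramanayake and St. John [GGRS25] proved this bound for deducibility in every analytic logic with a knotted axiom and a weak form of exchange. For analytic integral logics without exchange they obtained $\mathbf F_{\omega^{\omega^{\omega^\omega}}}$. Most recently, Balasubramanian, Greati and Ramanayake [BGR26] improved the bound of [BLR21] to the Ackermannian class $\mathbf F_\omega$. Their theorem concerns provability over $\mathbf{FL_{ec}}$ and $\mathbf{FL_{ew}}$, and it includes $\mathbf{MTL}$.

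We prove the following.

1. Deducibility is in $\mathbf F_\omega$ for every analytic weakly commutative knotted logic, and in $\mathbf F_{\omega^\omega}$ for every analytic integral logic (Theorem 3.3).
2. Deducibility is in coNEXPTIME for every analytic commutative knotted logic that is *semilinear*, that is, complete for its totally ordered algebras (Theorem 4.4).
3. Provability and deducibility are coNEXPTIME-complete for $\mathbf{MTL}$, and for the least semilinear commutative logic containing any given knotted axiom (Corollary 5.6).

These results also answer three questions from [GGRS25, §§11.3–11.5]. They ask for a non-trivial lower bound for $\mathbf{MTL}$, a common treatment of knotted contraction and knotted weakening, and a bound on the size of countermodels.

### Methods for the upper and lower bounds

As in [BGR26], we avoid ordering sets of sequents. Unlike that paper, we do not search for proofs. We start from a countermodel, record which sequents it makes true, and show that this record can be cut off at a bounded length. A residuated frame [GJ13] turns the shortened record back into an algebra. This is a quantitative form of the finite embeddability arguments of [BvA02, CG15, GGRS25].

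In a commutative chain the record is a family of upsets of a total preorder on $\mathbb N^d$. Such a preorder need not come from an ordered group [EKM+01]. We show that each upset is nevertheless cut out by a half-space on any finite part of a residue class, for a modulus of at most $2d$. A pigeonhole argument on orders of magnitude, reminiscent of Rackoff's [Rac78], then gives a doubly exponential cut-off. The half-spaces describe the shortened record in exponentially many bits.

The lower bound rests on the fact that an upset cannot contain exactly one diagonal of a parallelogram. In threshold logic this is called 2-asummability [Mur71]. We show that this single constraint can express an exponentially large satisfiability problem.

### Overview of the sections

Section 1 collects the results that we quote, and Section 2 introduces the records, which we call tables. Sections 3 and 4 prove the upper bounds and are independent of each other. Section 5 proves the lower bound. Section 6 gives a summary and some open problems.

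## 1. Preliminaries

### 1.1. Logics and their algebras

An *FL-algebra* $(A,\wedge,\vee,\cdot,\backslash,/,1,0)$ is a lattice and a monoid, with a further constant $0$, in which
$$xy\le z\iff y\le x\backslash z\iff x\le z/y .$$
In the commutative case both residuals are written $\to$, and $x\leftrightarrow y$ abbreviates $(x\to y)\wedge(y\to x)$.

A *logic* $\mathbf L$ is an axiomatic extension of $\mathbf{FL}$. It corresponds to a variety of *$\mathbf L$-algebras*, and we identify axioms with equations. By algebraization [GJKO07], $\Gamma\nvdash_{\mathbf L}\varphi$ holds exactly when there is a *countermodel*: an $\mathbf L$-algebra with a valuation $h$ such that $1\le h(\psi)$ for all $\psi\in\Gamma$ and $1\not\le h(\varphi)$. *Deducibility* is the problem of deciding $\Gamma\vdash_{\mathbf L}\varphi$ for finite $\Gamma$. *Provability* is the case $\Gamma=\varnothing$.

A *knotted* equation has the form $x^n\le x^m$ with $n\ge1$, $m\ge 0$ and $m\ne n$. It is a *knotted weakening* if $n>m$ and a *knotted contraction* if $n<m$. Integrality, $x\le 1$, and contraction, $x\le x^2$, are examples. A *weak commutativity* equation is either commutativity or an equation
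$$xy_1x\cdots y_kx=x^{i_0}y_1x^{i_1}\cdots y_kx^{i_k},\tag{1}$$
where $i_0+\dots+i_k=k+1$ and not every exponent is $1$.

We write $\mathbf{UL}$ for $\mathbf{FL}$ with commutativity and the prelinearity axiom $((x\to y)\wedge1)\vee((y\to x)\wedge1)$. This is uninorm logic [MM07] without constants for the lattice bounds. Its subdirectly irreducible algebras are chains, so its axiomatic extensions are exactly the semilinear commutative logics. Adding $x\le1$ and $0\le x$ to $\mathbf{UL}$ gives $\mathbf{MTL}$.

### 1.2. Analytic clauses

A *clause* is a universal sentence
$$t_1\le u_1\text{ and }\dots\text{ and }t_j\le u_j\ \Longrightarrow\ t_{j+1}\le u_{j+1}\text{ or }\dots\text{ or }t_k\le u_k .$$
Here each $t_i$ is a possibly empty product of *left variables*, and each $u_i$ is $0$ or a *right variable*. The clause is *analytic* if no variable is both left and right, and each of its variables occurs exactly once in the conclusion. For example, the analytic clause
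$$x_1\le u_1\text{ and }x_2\le u_2\ \Longrightarrow\ x_2\le u_1\text{ or }x_1\le u_2\tag{com}$$
holds exactly in chains.

We use only the following property of analytic logics.

**Proposition 1.1** ([CGT17]; see also [GGRS25, §1.4]). *For each analytic logic $\mathbf L$ there is a finite set $\mathcal Q$ of analytic clauses such that:*

1. *every subdirectly irreducible $\mathbf L$-algebra satisfies $\mathcal Q$;*
2. *every FL-algebra that satisfies $\mathcal Q$ is an $\mathbf L$-algebra.*

Part (2) is the soundness of the hypersequent calculus of $\mathbf L$: in an algebra satisfying $\mathcal Q$, each rule preserves the property of having a true component.

If $\mathbf L$ extends $\mathbf{UL}$, we include (com) in $\mathcal Q$. The logics $\mathbf{UL}$ and $\mathbf{MTL}$ are analytic, and adding knotted or weak commutativity equations preserves analyticity [CGT08; GGRS25, §§1.4–1.5].

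### 1.3. Fast-growing complexities

Let $F_\alpha$ be the fast-growing functions of [Sch16]. For $\alpha\in\{\omega,\omega^\omega\}$, call a function *$\alpha$-bounded* if it is bounded by $F_\alpha\circ p$, with $p$ primitive recursive when $\alpha=\omega$ and multiply recursive when $\alpha=\omega^\omega$. The class $\mathbf F_\alpha$ consists of the problems decidable in $\alpha$-bounded time. The $\alpha$-bounded functions are closed under composition on either side with primitive recursive functions, and each $F_\alpha\circ p$ is computable in $\alpha$-bounded time [Sch16, §§4–5].

Consider sequences of pairs $(c_i,x_i)$, where $c_i$ is one of $s$ colours and $x_i$ lies in a quasi-ordered set. Such a sequence is *bad* if there are no $i<j$ with $c_i=c_j$ and $x_i\le x_j$.

**Proposition 1.2** ([FFSS11, SS11]; see also [GGRS25, Chs. 3 and 7]). *Fix a strictly increasing primitive recursive function $f$. The length of a bad sequence with $|x_i|\le f^i(t)$ for all $i$ is:*

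1. *$\omega$-bounded in $s+d+t$, if the $x_i$ lie in $\mathbb N^d$ with the product order and $|x|$ is the largest entry of $x$;*
2. *$\omega^\omega$-bounded in $s+d+t$, if the $x_i$ are words over $d$ letters with the (scattered) subword order and $|x|$ is the length of $x$.*

## 2. Tables and countermodels

Fix an analytic logic $\mathbf L$, its set $\mathcal Q$, and an instance $(\Gamma,\varphi)$. Let $\Omega$ consist of $0$, $1$ and the subformulas of $\Gamma\cup\{\varphi\}$. Put $d=|\Omega|$, so that $d\ge2$ and $d$ is at most linear in the input size.

We treat $\Omega$ as an alphabet and write $\varepsilon$ for the empty word. A valuation extends multiplicatively to $\Omega^*$. A *$\mathcal Q$-countermodel* is a countermodel satisfying $\mathcal Q$. By Proposition 1.1 and subdirect decomposition, one exists if and only if $\Gamma\nvdash_{\mathbf L}\varphi$.

**Definition 2.1.** A *table* is a relation ${\rhd}\subseteq\Omega^*\times\Omega$ that satisfies the conditions below for all $x,y,z\in\Omega^*$ and $a,b,c\in\Omega$. A condition that displays a compound formula applies when that formula is in $\Omega$.

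- **(T1)** $a\rhd a$; and if $x\rhd a$ and $yaz\rhd c$, then $yxz\rhd c$.
- **(T2)** $y1z\rhd c$ iff $yz\rhd c$; $\ y(a\cdot b)z\rhd c$ iff $yabz\rhd c$; $\ y(a\vee b)z\rhd c$ iff $yaz\rhd c$ and $ybz\rhd c$.
- **(T3)** $x\rhd a\wedge b$ iff $x\rhd a$ and $x\rhd b$; $\ x\rhd a\backslash b$ iff $ax\rhd b$; $\ x\rhd b/a$ iff $xa\rhd b$.
- **(T4)** Each clause of $\mathcal Q$ holds whenever its left variables are assigned words and each right variable $u$ is assigned a triple $(y_u,c_u,z_u)\in\Omega^*\times\Omega\times\Omega^*$. Here $t\le u$ is read as $y_utz_u\rhd c_u$, and $t\le0$ as $t\rhd0$.
- **(T5)** $\varepsilon\rhd\psi$ for every $\psi\in\Gamma$, and $\varepsilon\rhd\varphi$ fails.

Choosing the formulas in all possible ways gives a list of conditions whose length is polynomial in $d$. There is a constant $\ell$, depending only on $\mathbf L$, with the following property. Each condition is a universally quantified Boolean combination of at most $\ell$ *atoms* $p\rhd c$, where $p$ is a concatenation of at most $\ell$ word variables and letters.

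A relation $\rhd$ is *invariant* under a monoid congruence $\equiv$ if $x\equiv y$ and $x\rhd a$ imply $y\rhd a$.

**Lemma 2.2.**

1. *If $(\mathbf A,h)$ is a $\mathcal Q$-countermodel, then $x\rhd_h a\iff h(x)\le h(a)$ defines a table.*
2. *Every table yields a $\mathcal Q$-countermodel. If the table is invariant under a congruence with $I$ classes, this countermodel has at most $2^I$ elements, and at most $I+1$ when (com) is in $\mathcal Q$.*

*Proof.* (1) For (T4), apply the clause in $\mathbf A$ with $u$ interpreted as $h(y_u)\backslash h(c_u)/h(z_u)$. The other conditions hold in every countermodel.

(2) Call the sets $\{x: yxz\rhd c\}$ *basic*, and call intersections of basic sets *closed*. Write $\operatorname{cl}$ for the associated closure operator on $\Omega^*$. The closed sets form the Galois algebra of a residuated frame, which is a residuated lattice [GJ13]. Its meet is intersection, its join is $\operatorname{cl}(X\cup Y)$, its product is $\operatorname{cl}(XY)$ and its unit is $\operatorname{cl}\{\varepsilon\}$. Its residuals are $X\backslash Y=\{w:Xw\subseteq Y\}$ and $Y/X=\{w:wX\subseteq Y\}$. Moreover $\operatorname{cl}(X)\operatorname{cl}(Y)\subseteq\operatorname{cl}(XY)$ for all sets $X,Y$.

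Put $T_a=\{x:x\rhd a\}$ and interpret $0$ as $T_0$. By (T1), $T_a=\operatorname{cl}\{a\}$. Condition (T2) then says that $a\mapsto T_a$ preserves $1$, products and joins within $\Omega$, and (T3) says that it preserves meets and residuals. Hence a valuation sending each variable $p\in\Omega$ to $T_p$ sends every $a\in\Omega$ to $T_a$. By (T5), it satisfies $\Gamma$ and refutes $\varphi$.

Suppose that an assignment of closed sets satisfies the premises of a clause of $\mathcal Q$ and falsifies every disjunct $t\le u$ of its conclusion. For each disjunct, choose words from the sets assigned to the variables of $t$ so that their product lies outside the value of $u$. If $u$ is a variable, also choose a basic set that contains its value and omits this product. Each variable occurs exactly once in the conclusion, so these choices define an assignment of words and triples. That assignment satisfies the premises and falsifies the conclusion, contrary to (T4). Thus the algebra satisfies $\mathcal Q$.

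Finally, every closed set is a union of congruence classes, and under (com) the closed sets are nested. ∎

Whether an invariant relation is a table depends only on its behaviour on short words.

**Lemma 2.3.** *Let $\rhd$ be a table, and let $\rhd'$ be a relation invariant under a congruence $\equiv$. Let $R\subseteq\Omega^*$ contain $\varepsilon$, every letter, and a member of every $\equiv$-class. If $\rhd$ and $\rhd'$ agree on all products of $\ell$ members of $R$, then $\rhd'$ is a table.*

*Proof.* Suppose that an assignment falsifies one of the conditions for $\rhd'$. Replace the value of each word variable by a congruent member of $R$. No atom changes its truth value under $\rhd'$. Each atom now concerns a product of $\ell$ members of $R$, so the condition also fails for $\rhd$, a contradiction. ∎

In the next two sections $\mathbf L$ satisfies a fixed knotted equation. Given a $\mathcal Q$-countermodel $(\mathbf A,h)$ and $a\in\Omega$, we put
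$$S_a=\begin{cases}\{x: h(x)\le h(a)\}&\text{for a knotted weakening, including integrality},\\ \{x: h(x)\not\le h(a)\}&\text{for a knotted contraction}.\end{cases}\tag{2}$$
This convention lets us treat both kinds of equation together.

## 3. Upper bounds for weakly commutative knotted logics and for integral logics

We consider two settings:

- **(W)** $\mathbf L$ satisfies a weak commutativity equation and $x^n\le x^m$. We put $\alpha=\omega$.
- **(I)** $\mathbf L$ satisfies $x\le1$. We put $\alpha=\omega^\omega$.

### 3.1. Orders and congruences on words

For (W) we use a variant of the normal form of Cardona and Galatos [CG15]. Let $r=k$ if the weak commutativity equation is (1), and let $r=1$ if it is commutativity. An occurrence of a letter $a$ in a word is *inner* if it has at least $r$ occurrences of $a$ on each side. The *skeleton* $\operatorname{sk}(x)$ is obtained from $x$ by deleting all inner occurrences. We write $|x|_a$ for the number of occurrences of $a$ in $x$.

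**Lemma 3.1.** *In setting (W), consider the word obtained from $\operatorname{sk}(x)$ by inserting $a^{|x|_a-2r}$ immediately after the $r$-th $a$, for each letter $a$ with $|x|_a>2r$. This word has the same value as $x$ in every $\mathbf L$-algebra.*

*Proof.* It suffices to show that $uabv$ and $ubav$ have equal values whenever $a,b$ are letters and both $u$ and $v$ contain at least $r$ occurrences of $a$. The inner occurrences can then be moved into place, one letter after another.

This is clear under commutativity. In (1), some exponent $i_j$ is $0$. Multiplying (1) by $y_0$ on the left and by $y_{k+1}$ on the right, we see that the value of $y_0xy_1\cdots xy_{k+1}$ depends on $y_j$ and $y_{j+1}$ only through their product. Write $u=y_0a\cdots ay_j$ and $v=y_{j+1}a\cdots ay_{k+1}$, and compare the pairs $(y_j,by_{j+1})$ and $(y_jb,y_{j+1})$. ∎

**Lemma 3.2.** *In either setting there are a quasi-order $\preceq$ on $\Omega^*$, congruences $\equiv_B$ for $B\ge d$, and an elementary function $g$ depending only on $\mathbf L$, such that:*

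1. *the sets $S_a$ of every $\mathcal Q$-countermodel are upward closed under $\preceq$;*
2. *if $|w|\le B$ and $w\preceq x\equiv_B y$, then $w\preceq y$;*
3. *$\equiv_B$ has at most $g(B)$ classes;*
4. *for each fixed strictly increasing primitive recursive $f$, the $\preceq$-bad sequences $(a_i,x_i)$ with colours $a_i\in\Omega$ and $|x_i|\le f^{i+1}(d)$ have length $\alpha$-bounded in $d$.*

*Proof.* In setting (I), let $\preceq$ be the subword order. Let $x\equiv_By$ mean that $x$ and $y$ have the same subwords of length at most $B$. This is Simon's congruence [Sim75], and it has at most $2^{(B+1)^B}$ classes. Integrality gives (1), item (2) is immediate, and Proposition 1.2(2) gives (4).

In setting (W), put $p=|m-n|$ and $\kappa=2r+\max(m,n)$. Both $x\preceq y$ and $x\equiv_B y$ require that $\operatorname{sk}(x)=\operatorname{sk}(y)$ and that $|x|_a\equiv|y|_a\pmod p$ for all $a$. In addition, for each $a$ with $|x|_a\ne|y|_a$:

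- $x\preceq y$ requires $\kappa\le|x|_a<|y|_a$;
- $x\equiv_By$ requires $|x|_a,|y|_a>B$.

Since $\operatorname{sk}(xy)=\operatorname{sk}(\operatorname{sk}(x)\operatorname{sk}(y))$, the relation $\equiv_B$ is a congruence. It has at most $(d+1)^{2rd}(B+1+p)^d$ classes, which gives (3).

If $x\preceq y$, the normal form of $y$ arises from that of $x$ by adding multiples of $p$ to exponents that are at least $\max(m,n)$. Hence $h(y)\le h(x)$ under a knotted weakening and $h(x)\le h(y)$ under a knotted contraction. This gives (1).

For (2), suppose that $|x|_a\ne|y|_a$. Then $|w|_a\le B<|x|_a,|y|_a$. Since $w\preceq x$, we get $\kappa\le|w|_a<|y|_a$, as required.

For (4), refine the colour of $(a_i,x_i)$ by $\operatorname{sk}(x_i)$ and, for each letter $b$, by $\min(|x_i|_b,\kappa)$ and the residue of $|x_i|_b$ modulo $p$. The number of colours is elementary in $d$. Within one colour, the product order on letter counts implies $\preceq$, so Proposition 1.2(1) applies. ∎

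### 3.2. Bounding the countermodels

**Theorem 3.3.** *Let $\mathbf L$ be an analytic logic.*

1. *If $\mathbf L$ is weakly commutative and knotted, then deducibility in $\mathbf L$ is in $\mathbf F_\omega$.*
2. *If $\mathbf L$ is integral, then deducibility in $\mathbf L$ is in $\mathbf F_{\omega^\omega}$.*

*Moreover, every failing deduction has a countermodel whose size is $\omega$-bounded, respectively $\omega^\omega$-bounded, in the size of the input.*

*Proof.* Take a $\mathcal Q$-countermodel and its sets $S_a$. We may assume that $g$ is strictly increasing and that $g(B)>B$. Put $f(B)=\ell g(B)$ and $B_i=f^i(d)$. Let $S_a^i$ be the upward closure of $\{w\in S_a:|w|\le B_i\}$. By Lemma 3.2(1), $S^i_a\subseteq S_a$.

Say that stage $i$ *fails* if there are $a_i\in\Omega$ and $x_i\in S_{a_i}\setminus S_{a_i}^i$ with $|x_i|\le B_{i+1}$. If stages $0,\dots,t-1$ all fail, their witnesses form a bad sequence. Indeed, if $i<j$, $a_i=a_j$ and $x_i\preceq x_j$, then $|x_i|\le B_j$ would put $x_j$ in $S^j_{a_j}$. By Lemma 3.2(4), some stage $t$ that is $\alpha$-bounded in $d$ does not fail.

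Let $\rhd'$ be the relation that corresponds to the sets $S_a^t$ under convention (2). By Lemma 3.2(2), it is invariant under $\equiv_{B_t}$. It agrees with $\rhd_h$ on all words of length at most $\ell g(B_t)$. The prefixes of a shortest word in a congruence class are pairwise incongruent, so every class contains a word of length at most $g(B_t)$. Lemma 2.3 therefore shows that $\rhd'$ is a table.

By Lemma 2.2 there is a $\mathcal Q$-countermodel with at most $2^{g(f^t(d))}$ elements, and this number is $\alpha$-bounded in $d$. To decide deducibility, we compute such a bound and examine all FL-algebras satisfying $\mathcal Q$ up to that size, with all valuations. ∎

Neither class can be lowered for its family. Provability in $\mathbf{FL_{ec}}$ is $\mathbf F_\omega$-hard [Urq99], and deducibility in $\mathbf{FL}$ with weakening is $\mathbf F_{\omega^\omega}$-hard [GR24].

## 4. Upper bounds for semilinear commutative logics

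A preorder $\lesssim$ on $\mathbb N^d$ is *additive* if it is total and $x\lesssim y$ implies $x+z\lesssim y+z$. The word *upset* refers to $\lesssim$. The symbols $\le$ and $\wedge$ on vectors are understood coordinatewise, and $e_1,\dots,e_d$ are the unit vectors.

Write $\delta\in\mathbb Z^d$ as $\delta^+-\delta^-$, where $\delta^+,\delta^-\in\mathbb N^d$ have disjoint supports. Call $\delta$ *ascending* if $\delta^-\lesssim\delta^+$. If both $x$ and $x+\delta$ are in $\mathbb N^d$, then $x\ge\delta^-$. This gives the following fact.

> $(\ast)$ For each $\delta$, either $\delta$ or $-\delta$ is ascending. If $\delta$ is ascending and $x,x+\delta\in\mathbb N^d$, then $x\lesssim x+\delta$.

Throughout this section $N$ is the least power of two with $N\ge d+1$. Thus $N\le2d$.

### 4.1. Half-spaces on residue classes

The next proof reorders a sum so that its partial sums stay in the orthant, in the spirit of the Steinitz lemma.

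**Lemma 4.1.** *Let $S$ be an upset of an additive preorder. Let $X\subseteq\mathbb N^d$ be a finite set of vectors that are all congruent modulo $N$. Then some affine function is positive on $X\cap S$ and negative on $X\setminus S$.*

*Proof.* By $(\ast)$, an integer midpoint of two vectors lies between them in the preorder. So both $S$ and its complement are closed under integer midpoints. Midpoints of vectors from one residue class modulo $2^j$, for $j\ge1$, are integer vectors from one residue class modulo $2^{j-1}$. By induction, both sets are closed under averages of $N$ vectors that are congruent modulo $N$.

Suppose that no such affine function exists. Then the convex hulls of $X\cap S$ and $X\setminus S$ meet. Hence $0$ is a convex combination of differences $y-x$ with $y\in X\cap S$ and $x\in X\setminus S$. By Carathéodory's theorem, at most $d+1$ differences suffice, with positive rational coefficients. Splitting terms and clearing denominators gives
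$$\sum_{j=1}^Nc_j\delta_j=0,\qquad \delta_j=\frac{y_j-x_j}{N}\in\mathbb Z^d,$$
where $y_j\in X\cap S$, $x_j\in X\setminus S$, and the $c_j$ are positive integers. Every $\delta_j$ is ascending, since otherwise $N$ applications of $(\ast)$ would give $y_j\lesssim x_j$.

Let $\bar x$ and $\bar y$ be the averages of the $x_j$ and of the $y_j$. Then $\bar x\notin S$, $\bar y\in S$ and $\bar y=\bar x+\sum_j\delta_j$. Consider
$$Z=\Big\{\bar x+\sum_jt_j\delta_j:\ 0\le t_j\le1\Big\}.$$
Each point of $Z$ is the average of the points $x_j+t_j(y_j-x_j)$, so its coordinates are nonnegative.

For $0\le\tau<1$, and with braces denoting fractional parts, put
$$P(\tau)=\bar y+\sum_j\lfloor c_j\tau\rfloor\delta_j=\bar x+\sum_j\big(1-\{c_j\tau\}\big)\delta_j.$$
The two expressions agree because $\sum_j c_j\tau\delta_j=0$. So $P(\tau)$ is an integer point of $Z$. We have $P(0)=\bar y$, and $P(\tau)=\bar y+\sum_j(c_j-1)\delta_j=\bar x$ for $\tau$ close to $1$.

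The function $P$ is piecewise constant. At a jump $\tau$ it gains those $\delta_j$ for which $c_j\tau$ is an integer. These have coefficient $1$ in the second expression, and changing their coefficients to $0$ gives the value just before the jump. They can therefore be added one at a time without leaving $Z$.

We have found a path in $\mathbb N^d$ from $\bar y$ to $\bar x$ with ascending steps. By $(\ast)$, $\bar y\lesssim\bar x$. This is impossible, as $S$ is an upset. ∎

### 4.2. A doubly exponential cut-off

Fix an additive preorder and $d$ upsets $S_a$, indexed by $a\in\Omega$. Put
$$M=d^2N^d+1,\qquad D=2M(d+1),\qquad E=dD^d+2 .$$

**Lemma 4.2.** *Let $e$ be a unit vector with $0\lesssim e$, and let $b\ge(2d)^d$ be an integer. For $q\in\{0,\dots,b\}^d$ with $e$-coordinate $0$, let $\theta_a(q)$ be the least $k\in\mathbb N$ with $q+ke\in S_a$, or $\infty$ if there is none. Then there is an integer $\beta$ with $b\le\beta\le b^D$ such that no $\theta_a(q)$ lies in the interval $(\beta,b^2\beta]$.*

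*Proof.* Put $\rho=b^{d+1}$. It suffices to find $t\in\{1,\dots,M\}$ such that no value lies in $(\rho^{2t},\rho^{2t+1}]$, for then $\beta=\rho^{2t}$ works. Suppose instead that each of these intervals contains a value $\theta_t=\theta_{a_t}(q_t)$. By the choice of $M$, there is a set $I$ of $d+1$ indices on which $a_t$ is a fixed $a$ and the $q_t$ are congruent modulo $N$.

For $t\in I$, let $k_t$ be the least multiple of $N$ with $k_t\ge\theta_t$. Then $k_t\ge N$, and
$$q_t+(k_t-N)e\notin S_a,\qquad q_t+k_te\in S_a .$$
Lemma 4.1 gives an affine function $\lambda$ that is negative at the points on the left and positive at those on the right. Its slope $\sigma$ in the direction $e$ is therefore positive. The affine function $\chi=-\lambda/\sigma$ satisfies $k_t-N<\chi(q_t)<k_t$. Hence $|\theta_t-\chi(q_t)|<N$ for all $t\in I$.

The $d+1$ vectors $(1,q_t)$, $t\in I$, lie in a coordinate subspace of dimension $d$. By Cramer's rule they satisfy a non-trivial linear relation with integer coefficients $c_t$ such that $|c_t|\le d!\,b^d$. It follows that $\sum_t c_t\chi(q_t)=0$.

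Let $u$ be the largest index with $c_u\neq0$. We have $\theta_t\le\rho^{2u-1}$ for $t<u$. Using $N\le\rho$ and $3d\cdot d!\le(2d)^d\le b$, we obtain
$$\theta_u\le N+d\cdot d!\,b^d(\rho^{2u-1}+N)\le3d\cdot d!\,b^d\rho^{2u-1}\le\rho^{2u}.$$
This contradicts the choice of $\theta_u$. ∎

**Lemma 4.3.** *Fix integers $0\le\mu<\nu$ and $\ell\ge1$, and suppose that $\mu e_i\lesssim\nu e_i$ for every $i$. Then there is $B\in\mathbb N^d$ with $1\le B_i\le2^{2^{O(d^3\log d)}}$ such that*
$$x\in S_a\iff x\wedge B\in S_a\qquad\text{for all }a\text{ and all }x\le\ell B.$$
*The implied constant depends only on $\mu$ and $\ell$.*

*Proof.* Let $J_0=\{i:e_i\lesssim0\}$. For $i\in J_0$ we have
$$(\mu+1)e_i\lesssim\mu e_i\lesssim\nu e_i\lesssim(\mu+1)e_i .$$
So truncating such a coordinate at any value $\ge\mu$ never affects membership in $S_a$.

*Blocks.* The other unit vectors satisfy $0\lesssim e_i$. List them in decreasing $\lesssim$-order. The *ratio* of consecutive entries $e,e'$ is the least $k$ with $e\lesssim ke'$, or $\infty$ if there is none. There are fewer than $d$ ratios.

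Let $K_0=\max(2d,\ell,\mu)$. For one of the $d$ numbers $K=K_0^{E^i}$ with $0\le i<d$, no ratio lies in $(K,K^E]$. Fix this $K$, and cut the list wherever the ratio exceeds $K^E$. This divides the remaining coordinates into consecutive blocks $J_1,\dots,J_s$ with $s\le d$.

Let $e^{(j)}$ be the last unit vector of $J_j$. Ratios within a block are at most $K$, so
$$e^{(j)}\lesssim e_i\lesssim K^de^{(j)}\qquad\text{for } i\in J_j.\tag{3}$$
If $e'$ follows $e^{(j)}$ in the list, totality gives $K^Ee'\lesssim e^{(j)}$. Hence
$$0\lesssim z\lesssim e^{(j)}\quad\text{if $z$ is supported on }J_{j+1}\cup\dots\cup J_s\text{ and }\textstyle\sum_iz_i\le K^E.\tag{4}$$

*Choice of $B$.* Put $b_0=K^d$. For $1\le j\le s$, let $b_j$ be the number $\beta$ that Lemma 4.2 gives for $e=e^{(j)}$ and $b=b_{j-1}$. Then $b_0\le\dots\le b_s\le K^{dD^d}$. Define $B_i=b_j$ for $i\in J_j$. Since $\log E=O(d^2\log d)$, the bound $B_i\le K^E\le K_0^{E^d}$ has the required order.

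*Verification.* Let $x\le\ell B$. Its entries sum to at most $d\ell b_s\le K^E$. We truncate the blocks $J_0,J_1,\dots,J_s$ of $x$ in this order, and show that no step changes membership in $S_a$. We have already seen this for $J_0$.

Just before step $j\ge1$, the vector has the form $q+u+z$. Here $q$ is supported on the earlier blocks and has entries at most $b_{j-1}$, $u$ is supported on $J_j$, and $z$ is supported on the later blocks. Put $u'=u\wedge B$, so that $u'\lesssim u$.

If membership changes, then $q+u'+z\notin S_a$ and $q+u+z\in S_a$. In particular $u'\ne u$, so $u'$ has an entry equal to $b_j$. By (3) and (4),
$$q+b_je^{(j)}\lesssim q+u'+z,\qquad q+u+z\lesssim q+(d\ell K^db_j+1)e^{(j)}.$$
For the function $\theta_a$ in the direction $e^{(j)}$, this yields
$$b_j<\theta_a(q)\le d\ell K^db_j+1\le K^{d+2}b_j\le b_{j-1}^2b_j ,$$
contrary to the choice of $b_j$. ∎

### 4.3. Exponential certificates

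**Theorem 4.4.** *Let $\mathbf L$ be an analytic extension of $\mathbf{UL}$ that satisfies a knotted equation. Every failing deduction of $\mathbf L$ has a countermodel that is a chain with at most $2^{2^{O(d^3\log d)}}$ elements. Deducibility in $\mathbf L$ is in* coNEXPTIME.

*Proof.* Let $(\mathbf A,h)$ be a $\mathcal Q$-countermodel. It is a commutative chain, so we may identify a word with its vector of letter counts in $\mathbb N^d$. Define $x\lesssim y$ by $h(y)\le h(x)$ for a knotted weakening, and by $h(x)\le h(y)$ for a knotted contraction. This preorder is additive, and the sets $S_a$ of (2) are upsets. The knotted equation gives $\mu e_i\lesssim\nu e_i$ for $\mu=\min(m,n)$ and $\nu=\max(m,n)$.

Take $B$ from Lemma 4.3, and define $x\rhd'a$ by $(x\wedge B)\rhd_ha$. This relation is invariant under the congruence $x\wedge B=y\wedge B$, and it agrees with $\rhd_h$ on all $x\le\ell B$. Lemma 2.3, applied with $R=\{x:x\le B\}$, shows that $\rhd'$ is a table. By Lemma 2.2, some chain with at most $1+\prod_i(B_i+1)$ elements is a countermodel.

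*The certificate.* Fix $a\in\Omega$ and a residue vector $\rho$ modulo $N$. By Lemma 4.1 there is an affine function $\lambda_{a,\rho}$ such that, for all $x\le B$ with residue $\rho$,
$$\lambda_{a,\rho}(x)\ge1\ \text{ if }x\rhd_ha,\qquad \lambda_{a,\rho}(x)\le-1\ \text{ otherwise}.$$
These requirements form a feasible linear system in $d+1$ unknowns, with integer entries of absolute value at most $\max_iB_i$. Such a system has a rational solution of bit length polynomial in $d$ and $\log\max_iB_i$, however many inequalities it contains [Sch86, Ch. 10]. After clearing denominators, we may assume that the coefficients of $\lambda_{a,\rho}$ are integers.

A *certificate* consists of a vector $B$ and $dN^d$ integer affine functions $\lambda_{a,\rho}$, written in binary. It defines the relation
$$x\rhd a\iff\lambda_{a,\rho}(x\wedge B)\ge1,\quad\text{where $\rho$ is the residue of }x\wedge B .$$
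We have shown that if $\Gamma\nvdash_{\mathbf L}\varphi$, then some certificate of length $2^{d^{O(1)}}$ defines a table. Conversely, if any certificate defines a table, then $\Gamma\nvdash_{\mathbf L}\varphi$ by Lemma 2.2.

*Checking the certificate.* Consider one of the polynomially many conditions in Definition 2.1, and represent each of its word variables by $d$ nonnegative integer unknowns. For each atom $p\rhd c$, fix three pieces of data:

- the set of coordinates $i$ with $p_i\ge B_i$;
- the residue $\rho$ of $p\wedge B$;
- the truth value of the atom.

Given the first piece, $p\wedge B$ is an affine function of the unknowns. The statement that all the data are correct is then a system of linear constraints, with $d$ further integer unknowns $v$ per atom to express $p\wedge B=\rho+Nv$.

The condition fails if and only if one of these systems is feasible for truth values that falsify it. There are at most $(2^{d+1}N^d)^\ell$ systems. Each has $O(d)$ integer unknowns and bit length $2^{d^{O(1)}}$. Integer feasibility in $k$ unknowns is decidable in time $k^{O(k)}$ times a polynomial in the bit length [Kan87]. So the whole check takes time $2^{d^{O(1)}}$, and non-deducibility is in NEXPTIME. ∎

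## 5. Lower (and tight) bounds for semilinear commutative logics

All reductions in this section are polynomial-time many-one reductions.

### 5.1. Two colouring problems

A *square* is a quadruple $(v_{00},v_{01},v_{10},v_{11})$ of points, not necessarily distinct. We also display it by its diagonals, as $[v_{00},v_{11}\mid v_{01},v_{10}]$. A colouring $\chi$ with values in $\{0,1\}$ *respects* the square unless
$$\chi(v_{00})=\chi(v_{11})\ne\chi(v_{01})=\chi(v_{10}).$$

An instance of **Squares** is a Boolean circuit that reads squares of points of $\{0,1\}^q$ and accepts $(\bot,\bot,\top,\top)$, where $\bot=0^q$ and $\top=1^q$. The question is whether some colouring with $\chi(\bot)=0$ and $\chi(\top)=1$ respects every accepted square.

**Lemma 5.1.** **Squares** *is* NEXPTIME*-hard.*

*Proof.* We reduce from succinct 3SAT, which is NEXPTIME-complete [Pap94, §20.1]. There a circuit computes the three literals of a clause from the binary index of that clause.

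Choose $q$ large enough to give distinct binary names to $\bot$, $\top$, all literals, and a new point $g_C$ for each clause $C$. Accept $(\bot,\bot,\top,\top)$, which imposes no constraint. For each variable $x$ and each clause $C=l_1\vee l_2\vee l_3$, also accept
$$[x,\neg x\mid\bot,\bot],\qquad[\top,\top\mid l_1,g_C],\qquad[\top,g_C\mid l_2,l_3].$$
A circuit recognizing these squares can be built in polynomial time.

Read the colour $1$ as truth. The three squares say that $x$ and $\neg x$ are not both true, that $l_1\vee g_C$ holds, and that $g_C$ implies $l_2\vee l_3$. These requirements can all be met exactly when the formula is satisfiable. ∎

An instance of **Parallelograms** is a CNF formula $\Psi$ in $k$ variables, with solution set $X\subseteq\{0,1\}^k$, together with two solutions $s$ and $t$. Two solutions are *neighbours* if they differ in one bit; this is the solution graph studied in [GKMP09]. A *parallelogram* is a square $[x_1,x_2\mid x_3,x_4]$ of solutions with $x_1+x_2=x_3+x_4$ in $\mathbb Z^k$. A colouring of $X$ is *separating* if it distinguishes $s$ from $t$, gives neighbours the same colour, and respects all parallelograms. The question is whether a separating colouring exists.

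**Lemma 5.2.** **Parallelograms** *is* NEXPTIME*-hard.*

*Proof.* Take an instance of **Squares**. Let $\Phi(w)$ be the usual CNF stating that $w$ lists the inputs and gate values of an accepting run of the circuit. Each solution $w$ contains an accepted square $(v_{00}(w),\dots,v_{11}(w))$ among its bits, and every accepted square arises in this way.

A *corner* is a bit vector $z=(w,i,j)$, where $w$ satisfies $\Phi$ and $i,j\in\{0,1\}$. Its *label* is $v_{ij}(w)$. Its *code* $\operatorname{cd}(z)$ lists all products $z_pz_{p'}$ with $p\le p'$, except the product $ij$ of the last two bits. In particular the code contains $z$ itself. This is the classical quadratic construction of a Sidon set, with one coordinate left out.

*Claim.* We have $\operatorname{cd}(z^1)+\operatorname{cd}(z^2)=\operatorname{cd}(z^3)+\operatorname{cd}(z^4)$ if and only if either $\{z^1,z^2\}=\{z^3,z^4\}$, or these two pairs are $\{(w,0,0),(w,1,1)\}$ and $\{(w,0,1),(w,1,0)\}$, in some order, for some $w$.

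For fixed $w$ the code is affine in $(i,j)$, which proves the "if" direction. Conversely, suppose that the sums are equal. Then $z^1+z^2=z^3+z^4$; call this vector $\sigma$. Put $\Delta=z^1-z^2$ and $\Delta'=z^3-z^4$. The identity
$$\Delta_p\Delta_{p'}=2(z^1_pz^1_{p'}+z^2_pz^2_{p'})-\sigma_p\sigma_{p'}$$
shows that $\Delta_p\Delta_{p'}=\Delta'_p\Delta'_{p'}$ for every product listed in the code. If $\Delta_p\ne0$ for some coordinate $p$ of the $w$-part, then $\Delta'=\pm\Delta$, and the pairs coincide. Otherwise all four corners have the same $w$. Distinct pairs in $\{0,1\}^2$ have equal sums only if they are the two diagonals, which proves the Claim.

The variables of $\Psi$ form five *registers*. Each register has a lock bit and enough further bits to hold a code. The formula $\Psi$ states that:

1. at most one register is unlocked;
2. every locked register holds the code of a corner;
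3. the corners in the locked registers all have the same label.

Each requirement is a CNF of polynomial size with no auxiliary variables. For (3), take one constraint on eight bits for each pair of registers, each choice of their pairs $(i,j)$, and each bit position of the label.

The *label* of a solution is the common label in (3). For a corner $z$, let $z^\sharp$ be the solution in which all five registers are locked and hold $\operatorname{cd}(z)$. Let $w_0$ be the run of the circuit on $(\bot,\bot,\top,\top)$, and put $s=(w_0,0,0)^\sharp$ and $t=(w_0,1,1)^\sharp$. Their labels are $\bot$ and $\top$.

Suppose that $\chi$ solves the instance of **Squares**, and give each solution of $\Psi$ the colour of its label. Two neighbours share an unchanged locked register, so they have the same label. In any parallelogram, one of the five registers is locked in all four solutions. Apply the Claim to that register. Either the two diagonals carry the same labels, or they carry the two diagonals of an accepted square. In both cases the parallelogram is respected, so the colouring is separating.

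Conversely, let $\chi'$ be a separating colouring. Exchanging the colours if necessary, assume that $\chi'(s)=0$. If two corners $z,z'$ have the same label, then $z^\sharp$ and $z'^\sharp$ are joined by a path of neighbours: unlock a register, rewrite it bit by bit, lock it, and go on to the next register. We may therefore define $\chi(v)=\chi'(z^\sharp)$ for any corner $z$ with label $v$, and $\chi(v)=0$ if there is no such corner. Then $\chi(\bot)=0$ and $\chi(\top)=1$. By the Claim, the four solutions $(w,i,j)^\sharp$ form a parallelogram for each $w$. Hence $\chi$ respects every accepted square. ∎

### 5.2. Encoding in residuated chains: soundness

Fix an instance of **Parallelograms**. Suppose that $\Psi$ has $\kappa$ clauses, regarded as sets of literals, and put $H=2k+\kappa$. We define an injective affine map $x\mapsto\hat x$ from $\mathbb Z^k$ to $\mathbb Z^H$, with one coordinate for each literal and one for each clause.

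- The two literals of the $i$-th variable receive the values $x_i$ and $1-x_i$.
- A clause receives the sum of the values of its literals, minus $1$.

Thus $\hat x\in\mathbb N^H$ if and only if $x\in X$. Let $\delta_i\in\mathbb Z^H$ be the change in $\hat x$ when $x_i$ increases by $1$.

Take $H$ propositional variables. For $u\in\mathbb N^H$, let $\pi(u)$ be their product with the exponents given by $u$. The formulas
$$\gamma=1\wedge\bigwedge_{i=1}^k\big(\pi(\delta_i^+)\leftrightarrow\pi(\delta_i^-)\big),\qquad\varphi=\pi(\hat s)\leftrightarrow\pi(\hat t)$$
have polynomial size.

**Lemma 5.3.** *If there is no separating colouring, then $\gamma^{2^k}\le\varphi$ holds in every commutative totally ordered FL-algebra.*

*Proof.* Suppose that the inequality fails under a valuation $h$. Write $h(u)$ for $h(\pi(u))$, and put $g=h(\gamma)\le1$. By symmetry we may assume that $g^{2^k}h(\hat s)>h(\hat t)$. The sets
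$$X_j=\{x\in X: g^jh(\hat x)>h(\hat t)\},\qquad0\le j\le2^k,$$
decrease with $j$, and each contains $s$ and omits $t$. Since $|X|\le2^k$, we have $X_j=X_{j+1}$ for some $j$. We show that the characteristic function of this $X_j$ is a separating colouring.

Let $x$ and $y$ be neighbours. Then $\hat x$ and $\hat y$ are $u+\delta_i^+$ and $u+\delta_i^-$, in some order, for some $i$ and some $u\in\mathbb N^H$. Hence $g\,h(\hat x)\le h(\hat y)$. If $x\in X_j=X_{j+1}$, then $g^jh(\hat y)\ge g^{j+1}h(\hat x)>h(\hat t)$, so $y\in X_j$.

Now suppose that $x_1+x_2=x_3+x_4$, with $x_1,x_2\in X_j$ and $x_3,x_4\in X\setminus X_j$. Then $h(\hat x_3)<h(\hat x_1)$ and $h(\hat x_4)<h(\hat x_2)$. Consider the additive preorder $h(u)\le h(v)$ on $\mathbb N^H$ and the vector $\delta=\hat x_1-\hat x_3=\hat x_4-\hat x_2$. The first inequality shows that $-\delta$ is not ascending, and the second shows that $\delta$ is not ascending. This contradicts $(\ast)$. ∎

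### 5.3. Completeness of the encoding

**Lemma 5.4.** *Suppose that there is a separating colouring. Then there are a finite totally ordered commutative monoid $\mathbf M$, whose unit is its least element, and a homomorphism $\eta:\mathbb N^H\to\mathbf M$ such that:*

1. *$\eta(\delta_i^+)=\eta(\delta_i^-)$ for every $i$;*
2. *$\eta(\hat s)$, $\eta(\hat t)$ and the unit are pairwise distinct.*

*Proof.* Let $\Lambda$ be the subgroup of $\mathbb Z^H$ generated by the $\delta_i$. The set $P=\{\hat x:x\in X\}$ equals $(\hat s+\Lambda)\cap\mathbb N^H$. We regard the separating colouring $\chi$ as a function on $P$.

Give each clause coordinate the weight $1$. Give each literal coordinate the weight $\kappa+1$ minus the number of clauses containing that literal. All weights are positive, and the resulting linear function $\operatorname{wt}$ vanishes on $\Lambda$.

On the coordinates of the positive literals, the $\delta_i$ form an identity matrix. So $\mathbb Z^H/\Lambda$ is free abelian. Make it a totally ordered group by comparing weights first and breaking ties lexicographically in some basis.

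For $u,v\in\mathbb N^H$, let $u\lesssim v$ mean that one of the following holds:

- $u+\Lambda<v+\Lambda$;
- $u+\Lambda=v+\Lambda$, and $\chi(u+z)\le\chi(v+z)$ for every $z\in\mathbb N^H$ with $u+z\in P$.

In the second case $u+z\in P$ if and only if $v+z\in P$, so the definition makes sense. The relation is reflexive, transitive and preserved by addition.

It is also total. If $u$ and $v$ were incomparable, there would be $z,z'$ with $\chi(u+z)>\chi(v+z)$ and $\chi(v+z')>\chi(u+z')$. Then
$$(u+z)+(v+z')=(v+z)+(u+z')$$
would give a parallelogram that $\chi$ does not respect.

If $\delta_i^-+z\in P$, then this vector and $\delta_i^++z$ encode neighbours. Hence $\delta_i^+$ and $\delta_i^-$ are equivalent. Taking $z=0$ shows that $\hat s$ and $\hat t$ are not equivalent. The zero vector is strictly below every other vector, because the weights are positive.

The vectors of weight greater than $\operatorname{wt}(\hat s)$ form an upset that is closed under adding arbitrary vectors. It has finite complement and contains none of $0,\hat s,\hat t$. Merging it into one class gives an additive preorder with finitely many classes. Let $\mathbf M$ be the quotient and $\eta$ the quotient map. ∎

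**Theorem 5.5.** *Provability in $\mathbf L$ is* coNEXPTIME*-hard in each of the following cases:*

1. *$\mathbf{UL}\subseteq\mathbf L\subseteq\mathbf{MTL}$;*
2. *$\mathbf{UL}+(x^n\le x^m)\subseteq\mathbf L\subseteq\mathbf{UL}+(x\le x^2)$, where $0<n<m$.*

*Proof.* In each case we give a formula of polynomial size that is provable exactly when there is no separating colouring. Lemma 5.2 then gives the result. We use the fact that a finite totally ordered commutative monoid is residuated if its least element is absorbing. We interpret $0$ as that element.

(1) With new variables $r_0,\dots,r_k$, let
$$\xi=(\gamma\to r_0)\vee\bigvee_{i<k}(r_i^2\to r_{i+1})\vee(r_k\to\varphi).$$
A valuation in a commutative chain refutes $\xi$ exactly when
$$r_0<\gamma,\qquad r_{i+1}<r_i^2\ \ (i<k),\qquad\varphi<r_k.\tag{5}$$
These inequalities imply $\varphi<\gamma^{2^k}$. If there is no separating colouring, Lemma 5.3 therefore shows that $\xi$ is a theorem of $\mathbf{UL}$.

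If there is one, take $\mathbf M$ and $\eta$ from Lemma 5.4 and reverse the order of $\mathbf M$. Put $J=2^{k+1}-1$. Insert new elements $c_1>\dots>c_J$ below the unit and above all other elements, with
$$c_ic_j=c_{\min(i+j,J)},\qquad c_ia=a\quad\text{for }a\in M\setminus\{1\}.$$
This is the ordinal sum of $\mathbf M$ with a finite Łukasiewicz chain, so it is an MTL-chain.

Evaluate the original variables by $\eta$. Then $\gamma=1$. Also $\varphi<c_J$, since multiplication by $c_J$ fixes the distinct elements $\eta(\hat s)$ and $\eta(\hat t)$. Setting $r_i=c_{2^{i+1}-1}$ satisfies (5). Thus $\xi$ is not a theorem of $\mathbf{MTL}$.

(2) Use the formula $\gamma^n\to\varphi$. Under the knotted equation, an element $g\le1$ satisfies $g^n\le g^m\le g^{n+1}\le g^n$, and hence $g^n\le g^{2^k}$. If there is no separating colouring, Lemma 5.3 shows that the formula is a theorem of $\mathbf{UL}+(x^n\le x^m)$.

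If there is one, keep the order of $\mathbf M$ and adjoin an absorbing least element. The resulting chain satisfies $x\le x^2$. Under $\eta$ we have $\gamma=1$ and $\varphi<1$, so the formula is refuted. ∎

Every knotted weakening follows from integrality, and every knotted contraction follows from contraction. Theorems 4.4 and 5.5 therefore give tight bounds.

**Corollary 5.6.** *Provability and deducibility are* coNEXPTIME*-complete for every analytic knotted logic in either interval of Theorem 5.5. In particular, this holds for $\mathbf{MTL}$, and for $\mathbf{UL}+(x^n\le x^m)$ for every knotted equation $x^n\le x^m$.*

**Remark 5.7.** When $g=1$, the proof of Lemma 5.3 uses no residuals. Together with Lemma 5.4, it shows that the equations $\pi(\delta_i^+)=\pi(\delta_i^-)$ entail $\pi(\hat s)=\pi(\hat t)$ in all totally ordered commutative monoids exactly when there is no separating colouring. The universal theory of these monoids, recently proved decidable by Draisma, Metcalfe and Santschi [DMS26], is therefore coNEXPTIME-hard.

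## 6. Conclusion

### 6.1. Summary of the bounds

The table compares our bounds for deducibility with the earlier ones. All logics in it are analytic.

| Logics | [GGRS25] | [BGR26], for provability | This paper |
|---|---|---|---|
| Weakly commutative and knotted | $\mathbf F_{\omega^\omega}$ | $\mathbf F_\omega$ over $\mathbf{FL_{ec}}$ or $\mathbf{FL_{ew}}$ | $\mathbf F_\omega$ (Theorem 3.3) |
| Integral | $\mathbf F_{\omega^{\omega^{\omega^\omega}}}$ | $\mathbf F_\omega$ over $\mathbf{FL_{ew}}$ | $\mathbf F_{\omega^\omega}$ (Theorem 3.3) |
| Semilinear, commutative and knotted | $\mathbf F_{\omega^\omega}$ | $\mathbf F_\omega$ over $\mathbf{FL_{ec}}$ or $\mathbf{FL_{ew}}$ | coNEXPTIME (Theorem 4.4) |
| $\mathbf{MTL}$ | $\mathbf F_{\omega^\omega}$ | $\mathbf F_\omega$ | coNEXPTIME-complete (Corollary 5.6) |

In every row, some logic is complete for the class in the last column. By algebraization, the same bounds hold for the quasiequational theories of the corresponding varieties.

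### 6.2. Open problems

Sections 4 and 5 use commutativity through $(\ast)$, and Lemma 4.3 uses the knotted equation. It is natural to ask what happens without these assumptions.

**Open problem 1.** Theorem 3.3 places deducibility in noncommutative $\mathbf{MTL}$ in $\mathbf F_{\omega^\omega}$. Is this problem elementary?

**Open problem 2.** Does Theorem 4.4 remain true for semilinear knotted logics that are only weakly commutative?

**Open problem 3.** Is the lower bound of Theorem 5.5 tight for $\mathbf{UL}$ itself?
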